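\documentclass[a4paper, british]{amsart}

\usepackage{babel}
\usepackage{amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
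\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{construction}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), leftmargin=*,
  before={\setcounter{enumi}{\value{equation}}},
  after={\setcounter{equation}{\value{enumi}}}}

\title{The Albanese tower of a $\cC$-pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\cC$-pairs, Albanese variety, adapted differentials}
\subjclass[2020]{32C99, 32H99, 14K12}

\begin{document}

\begin{abstract}
Kebekus and Rousseau showed that a compact K\"ahler $\cC$-pair has an Albanese
if and only if its augmented Albanese irregularity is finite.  This paper
removes both the finiteness and the K\"ahler assumption: every compact
$\cC$-pair has a universal morphism to a sequence of $\cC$-semitoric pairs.  The
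images in this sequence are eventually isomorphic, which proves the conjectured
existence of a ``weak Albanese''.  The main new tool is a rigidity theorem for
adapted differentials that come from semitori.  We also show that the known
inequality between the two augmented irregularities is the only relation between
them, already for smooth projective surfaces, and that the existence of an
Albanese is not invariant under deformation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies universal morphisms from Campana's $\cC$-pairs, \cite{Cam04},
to finite quotients of semitoric varieties.  Kebekus and Rousseau call these
quotients \emph{$\cC$-semitoric pairs}.  In the spirit of Serre, \cite{Ser59},
they define the Albanese of a $\cC$-pair $(X,D)$ as a universal quasi-algebraic
$\cC$-morphism to such a pair.  Its existence is governed by the augmented
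Albanese irregularity $q^+_{\Alb}(X,D)$, which counts the adapted one-forms on
covers of $X$ that come from semitori.

\begin{thm}[{Existence of the Albanese, \cite[Thm.~10.2 and Prop.~10.5]{KR24b}}]\label{thm:KR}
  Let $(X,D)$ be a $\cC$-pair on a compact K\"ahler space.  It has an Albanese
  if and only if $q^+_{\Alb}(X,D) < \infty$.  \qed
\end{thm}

The finiteness condition holds for special pairs, \cite[Rem.~8.4]{KR24b}, but
fails for every curve of genus at least two.  It is also hard to check.  The
augmented irregularity $q^+(X,D)$, which counts all adapted one-forms, is a more
accessible upper bound.  The paper \cite{KR24b} ends with two problems that
address these points.

\begin{conj}[{Weak Albanese, \cite[Conj.~11.2]{KR24b}}]\label{conj:weak}
  Every compact K\"ahler $\cC$-pair has a weak Albanese in the sense of
  Definition~\ref{def:weak} below.  It is unique and equivariant under
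  automorphisms.
\end{conj}

\begin{question}[{Comparing irregularities, \cite[Sect.~11.2]{KR24b}}]\label{q:strict}
  Can the inequality $q^+_{\Alb}(X,D) \le q^+(X,D)$ be strict?
\end{question}

\subsection{Main results}

\subsubsection{The Albanese tower}

Our main result extends Theorem~\ref{thm:KR} to all compact $\cC$-pairs.  There
is no assumption on the irregularity, on the singularities, or on the existence
of a K\"ahler metric.

\begin{thm}[Precise statement in Theorems~\ref{thm:criterion} and \ref{thm:tower}]\label{thm:main}
  Let $(X,D)$ be any compact $\cC$-pair.  Then, there is a sequence of
  $\cC$-semitoric pairs $\cdots \to B_3^\circ \to B_2^\circ \to B_1^\circ$ with
  compatible quasi-algebraic $\cC$-morphisms $a_i : (X^\circ,D^\circ) \to
  B_i^\circ$ such that the following holds.
  \begin{enumerate}
    \item Every quasi-algebraic $\cC$-morphism from $(X^\circ,D^\circ)$ to a
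    $\cC$-semitoric pair factors uniquely via $a_i$, for all $i \gg 0$.
    \item We have $\lim \dim B_i = q^+_{\Alb}(X,D)$.  An Albanese exists if and
    only if this limit is finite.
    \item\label{il:main3} If $Z_i \subseteq B_i^\circ$ is the closure of the
    image of $a_i$, then $Z_{i+1} \to Z_i$ is biholomorphic for all $i \gg 0$.
  \end{enumerate}
\end{thm}

\begin{cor}[Precise statement in Theorem~\ref{thm:weak}]
  Every compact $\cC$-pair has a weak Albanese.  There is a minimal one, which is
  unique up to unique isomorphism and equivariant under $\Aut(X,D)$.
\end{cor}

This settles Conjecture~\ref{conj:weak}.  Its uniqueness clause is false without
a condition such as minimality, see Remark~\ref{rem:unique}.

\subsubsection{Rigidity}

Covers of $X$ may branch anywhere, and covers that carry new adapted forms can
move in families.  It is therefore not clear that countably many covers suffice
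in Theorem~\ref{thm:main}.  They do because the adapted forms that come from
semitori cannot move.

\begin{thm}[Precise statement in Theorems~\ref{thm:rigid} and \ref{thm:tower}]
  Let $(X,D)$ be a projective snc $\cC$-pair, defined over an algebraically
  closed field $k \subseteq \bC$.  Then, the space of forms counted by
  $q^+_{\Alb}(X,D)$ is spanned by forms defined over $k$, and the tower of
  Theorem~\ref{thm:main} can be defined over $k$.
\end{thm}

\subsubsection{The two irregularities}

Rigidity also leads to a complete answer to Question~\ref{q:strict}.

\begin{thm}[Proof in Section~\ref{sec:values}]\label{thm:values}
  Given any $\alpha \le \beta$ in $\bN \cup \{\infty\}$, there exists a smooth
  projective surface $Y$ with $q^+_{\Alb}(Y,0) = \alpha$ and $q^+(Y,0) = \beta$.
\end{thm}

In particular, one cannot replace $q^+_{\Alb}$ by $q^+$ in Theorem~\ref{thm:KR}.
The extreme case $(\alpha,\beta) = (0,\infty)$ comes from a plane conic with
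eight tangent lines, by blowing up one transcendental point of the conic.  The
next result shows that no topological invariant can decide the existence of an
Albanese either.

\begin{thm}[Proof in Section~\ref{sec:family}]\label{thm:family}
  There exists a smooth projective family of surfaces $(Y_t)$ over a disk such
  that $(Y_t,0)$ has an Albanese for all but countably many $t$, while $(Y_0,0)$
  has none.
\end{thm}

\subsection{Relation to earlier work}

The objects $B_i$ are quotients of Albanese varieties for spaces of
differentials, as in \cite[Sects.~5 and 7]{KR24b}; compare
\cite[Sect.~4.2]{Zuo99}.  The idea that their images should stabilize is due to
Kebekus and Rousseau, who sketch an approach in \cite[Sect.~11.1]{KR24b}.  The
sketch fixes the dimension of the image and the number of components of a general
fibre, which determines the image bimeromorphically.  Our proof of
\ref{il:main3} uses residues to control the points added when taking the closure.
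The recent paper \cite{KRT26} bounds $q^+$ for mildly singular special pairs,
where Theorem~\ref{thm:KR} already gives an Albanese.  Strict inequality of the
irregularities on one fixed cover appears in \cite[Sect.~6.1]{KR24b}.

For empty boundary, adapted one-forms on covers are the multivalued forms known
from spectral covers of Higgs bundles, see \cite{CN20}.  Our rigidity argument
extends a familiar fact about spectral curves, namely that the Gauss--Manin
derivative of the tautological form is holomorphic, see \cite{HHP09}.  The
examples with finite $\beta$ are modelled on a construction of Bogomolov and
De~Oliveira, \cite{BdO11}.  To remove boundary divisors, we use the well-known
orbifold version of the Godeaux--Serre construction, \cite{Ser58}; see
\cite{JL26} for a recent use with fundamental groups.

\section{Notation and standard facts}

\subsection{Global conventions}

We work with complex spaces and use the terminology of \cite{KR24a, KR24b}.  A
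$\cC$-pair $(X,D)$ consists of a normal analytic variety $X$ and a divisor $D =
\sum (1-1/m_j) D_j$ with $m_j \in \{2,3,\dots,\infty\}$.  We call $m_j$ the
\emph{multiplicity} of $D_j$; all other prime divisors have multiplicity one.
The open part is $X^\circ = X \setminus \supp \lfloor D \rfloor$.  A \emph{cover}
is a finite surjection $\gamma : \what X \to X$ between normal varieties, and we
write $\what X^\circ = \gamma^{-1}(X^\circ)$.

A morphism between Zariski open subsets of compact varieties is
\emph{quasi-algebraic} if it extends meromorphically.  The Zariski topology on
such an open subset is always the one induced by the compactification, and is
therefore Noetherian.

\begin{obs}[Lifting to covers]\label{obs:lift}
  Let $s : X^\circ \to S^\circ$ and $e : E^\circ \to S^\circ$ be quasi-algebraic,
  with $e$ finite and surjective.  Then, $s$ lifts to a quasi-algebraic morphism
  $\what s : \what X^\circ \to E^\circ$ on some cover.  To see this, choose a
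  component of $X^\circ \times_{S^\circ} E^\circ$ that surjects onto $X^\circ$,
  normalize its closure in $X \times E$, and take the Stein factorization of the
  projection to $X$.  The same description shows that every holomorphic lift is
  quasi-algebraic.  If $e$ is the quotient by a finite group, two lifts on the
  same cover differ by a group element, because $\what X^\circ$ is irreducible.
\end{obs}

\subsection{Semitoric varieties}

A semitoric variety $A^\circ \subseteq A$ is an equivariant snc compactification
of an extension of a compact torus by $(\bC^*)^r$, see \cite[Def.~3.3]{KR24b}.
We write $\Delta_A$ for the boundary and choose an origin whenever needed.
Meromorphic maps to $A$ are always assumed to meet $A^\circ$.

\begin{fact}[{Semitoric varieties, \cite[Ch.~5]{NW14}, \cite[Sect.~3, Rem.~8.7 and Obs.~8.11]{KR24b}}]\label{fact:semi}
  Let $A^\circ \subseteq A$ be a semitoric variety.
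  \begin{enumerate}
    \item\label{il:free} The sheaf $\Omega^1_A(\log \Delta_A)$ is free.  Its
    global sections form the space $\Inv(A)$ of invariant one-forms.
    \item The group operations are quasi-algebraic.  A quasi-algebraic morphism
    between open parts of semitoric varieties is a group morphism followed by a
    translation.
    \item Connected quasi-algebraic subgroups, quotients by quasi-algebraic
    subgroups and connected finite \'etale covers of $A^\circ$ have semitoric
    compactifications for which the natural morphisms are quasi-algebraic.
    \item\label{il:equiv} A finite group of quasi-algebraic automorphisms of
    $A^\circ$ acts on some semitoric compactification bimeromorphic to $A$.
    \item\label{il:gauss} The stabilizer of an irreducible Zariski closed set $Z
    \subseteq A^\circ$ is a quasi-algebraic subgroup.  If it is finite, then the
    Gauss map of $Z$ is generically finite, so that the closure of $Z$ is
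    Moishezon.
  \end{enumerate}
\end{fact}

We call quasi-algebraic morphisms between open parts of semitoric varieties
\emph{affine}.  Finite surjective affine morphisms are \emph{isogenies}; they are
\'etale.  If $A$ is Moishezon, then the underlying compact torus is an Abelian
variety, so that $A^\circ$ is semi-Abelian and $A$ is bimeromorphic to a
projective compactification.

\subsection{Adapted forms and \texorpdfstring{$\cC$}{C}-morphisms}

Let $(X,D)$ be a $\cC$-pair, let $\gamma : \what X \to X$ be a cover and let
$\omega$ be a meromorphic one-form on $\what X$.  Given a prime divisor $H
\subset X$ of multiplicity $m$, choose coordinates at a general point of $H$ such
that $H = \{x_1 = 0\}$, and write $\omega = \sum g_l \, dx_l$.  Call $\omega$
\emph{adapted along $H$} if
\[
  |x_1|^{1-1/m} g_1, \ g_2, \ \dots, \ g_n
\]
are bounded near all preimages of that point.  For $m = \infty$, this says that
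$\omega$ has at most logarithmic poles over $H$.  For $m < \infty$, it implies
that $\omega$ has no poles over $H$.  The form is \emph{adapted} if it is adapted
along every $H$.  This is the local description of the sections of the sheaf
$\Omega^{[1]}_{(X,D,\gamma)}$ of \cite[Sects.~3 and 4]{KR24a}.  The condition
does not change when $\omega$ is pulled back to a higher cover.  If $(X,D)$ is an
snc log pair, the adapted forms are the sections of $\gamma^* \Omega^1_X(\log
D)$.

A \emph{$\cC$-semitoric pair} is a quotient $(S,\Delta_S) =
(A_S,\Delta_{A_S})/G_S$ of a semitoric variety by a finite group.  We always fix
one such presentation.  The multiplicity of a prime divisor in $S^\circ =
A_S^\circ/G_S$ is the ramification index of the quotient morphism, and we write
$S^\circ$ also for the resulting $\cC$-pair.  We need two facts about
$\cC$-morphisms.

\begin{fact}[{Criterion for $\cC$-morphisms, \cite[Prop.~9.3 and Obs.~12.10]{KR24a}}]\label{fact:crit}
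  Let $(X,D)$ be a $\cC$-pair and let $(S,\Delta_S)$ be $\cC$-semitoric.  Let $s
  : X^\circ \to S^\circ$ be a morphism, with a lift $\what s : \what X^\circ \to
  A_S^\circ$ on a cover of $X^\circ$.  Then, $s$ is a $\cC$-morphism if and only
  if all forms in $\what s^{\,*} \Inv(A_S)$ are adapted for $(X^\circ,D^\circ)$.
  \qed
\end{fact}

The two implications are used in this form in \cite[Prop.~5.10 and
Obs.~10.18]{KR24b}.

\begin{fact}[{Morphisms of $\cC$-semitoric pairs, \cite[Thm.~9.4]{KR24b}}]\label{fact:affine}
  If $c : S^\circ \to T^\circ$ is a quasi-algebraic $\cC$-morphism between
  $\cC$-semitoric pairs, then there is an isogeny $E^\circ \to A_S^\circ$ such
  that $c$ lifts to an affine morphism $E^\circ \to A_T^\circ$.  \qed
\end{fact}

\subsection{Multivalued forms}

We need to compare forms on different covers of a compact normal variety $X$.
Fix a smooth point $x_0$ and an algebraic closure $\mathbb K$ of the field of
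meromorphic germs at $x_0$.  A \emph{marking} of a cover $\what X$ is a point
$\what x_0$ over $x_0$ together with an embedding $\sO_{\what X, \what x_0} \to
\mathbb K$ over $\sO_{X,x_0}$.  There is at most one morphism between two marked
covers that respects the markings, and any two marked covers are dominated by a
marked Galois cover.  From now on, covers are marked.

A \emph{multivalued form} is an element in the direct limit of the spaces of
meromorphic one-forms on the covers of $X$.  A space of multivalued forms is
\emph{Galois-stable} if it contains the Galois conjugates of its elements.  The
covers of $X$ correspond to the covers of any normal bimeromorphic model, and we
identify their multivalued forms.  If $X$ is projective, multivalued forms are
the elements of $\overline{\bC(X)} \otimes \Omega^1_{\bC(X)/\bC}$.  In that case
we also identify them along generically finite dominant maps.

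\section{The Albanese of a cover}

This section constructs the Albanese of a cover without using Hodge theory.

\begin{setting}\label{set:gen}
  Let $Y^\circ$ be a dense Zariski open subset of a compact normal variety $Y$,
  and let $f : Y^\circ \to A^\circ$ be a quasi-algebraic morphism to a semitoric
  variety.  Write $V(f) := f^* \Inv(A)$.  Call $f$ \emph{generating} if its image
  is not contained in a translate of a proper quasi-algebraic subgroup.  Call $f$
  \emph{primitive} if it is generating and surjective on fundamental groups.
\end{setting}

Two affine morphisms that agree on the image of a generating morphism are equal,
since they agree on a translate of a quasi-algebraic subgroup.

\begin{lem}[Generating and primitive morphisms]\label{lem:gen}
  In Setting~\ref{set:gen}, the following holds.
  \begin{enumerate}
    \item\label{il:coset} The morphism $f$ is generating as a morphism to a
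    translate of a connected quasi-algebraic subgroup $H$.  We have $\dim H =
    \dim V(f)$, and $H$ is dominated by a power of the Zariski closure of
    $f(Y^\circ)$.
    \item\label{il:prim} There is a factorization $f = b \circ f'$ where $f'$ is
    primitive, $b$ is affine and finite, and $V(f') = V(f)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Consider the quasi-algebraic morphisms
  \[
    \sigma_m : (Y^\circ)^{2m} \to A^\circ, \qquad
    (y_1, y'_1, \dots, y_m, y'_m) \mapsto \textstyle\sum_i \bigl( f(y_i) - f(y'_i) \bigr).
  \]
  The Zariski closures of their images are irreducible and increase with $m$.
  For $m \gg 0$, they are thus equal to one connected quasi-algebraic subgroup
  $H$.  This is the smallest quasi-algebraic subgroup with a translate containing
  $f(Y^\circ)$.  An invariant form is annihilated by $f^*$ if and only if it is
  annihilated by all $\sigma_m^*$, that is, if and only if it vanishes on $H$.
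  This proves \ref{il:coset}.

  For \ref{il:prim}, we may assume that $H = A^\circ$.  Take $m \gg 0$.  After
  restriction to dense Zariski open subsets of source and target, $\sigma_m$ is a
  topological fibre bundle whose fibre has finitely many components.  The image
  of $(\sigma_m)_*$ therefore has finite index in $\pi_1(A^\circ)$.  This image
  equals $f_* \pi_1(Y^\circ)$.  Let $b$ be the corresponding isogeny and let $f'$
  be a lift of $f$.
\end{proof}

\begin{lem}[Factorization via primitive morphisms]\label{lem:key}
  In Setting~\ref{set:gen}, assume that $f$ is primitive.  If $f' : Y^\circ \to
  A'^\circ$ is quasi-algebraic with $V(f') \subseteq V(f)$, then $f' = b \circ f$
  for a unique affine morphism $b$.  If $f'$ is generating, then $b$ is
  surjective.
\end{lem}
\begin{proof}
  By \ref{il:coset}, the morphism $(f,f')$ takes its image in a translate $H
  \subseteq A^\circ \times A'^\circ$ of a connected quasi-algebraic subgroup,
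  where
  \[
    \dim H = \dim \bigl( V(f) + V(f') \bigr) = \dim V(f) = \dim A.
  \]
  Since $f$ is generating, the projection $H \to A^\circ$ is surjective, and
  hence an isogeny.  The primitive morphism $f$ lifts to this \'etale cover,
  which must then be trivial.  So $H$ is the graph of the desired morphism $b$.
  Uniqueness and surjectivity follow from the definition of ``generating''.
\end{proof}

\begin{defn}[Admissible morphisms]
  Let $(X,D)$ be a compact $\cC$-pair.  Write $W(X,D)$ for the space of adapted
  multivalued forms.  A quasi-algebraic morphism $f : \what X^\circ \to A^\circ$
  from a cover to a semitoric variety is \emph{admissible} if $V(f) \subseteq
  W(X,D)$.  Write $W_{\Alb}(X,D)$ for the union of the spaces $V(f)$, over all
  admissible $f$.
\end{defn}

The forms in $V(f)$ always have at most logarithmic poles, so admissibility is a
condition over $X^\circ$ only.  It is preserved under products and under passage
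to higher covers.  The union $W_{\Alb}(X,D)$ is therefore directed, and is a
vector space.

\begin{cor}[The Albanese of a cover]\label{cor:cover}
  Let $(X,D)$ be a compact $\cC$-pair.  Every cover $\gamma$ has an Albanese in
  the sense of \cite[Def.~5.2]{KR24b}, that is, a universal admissible morphism.
  As elements of $\bN \cup \{\infty\}$,
  \[
    q^+(X,D) = \dim W(X,D) \quad\text{and}\quad q^+_{\Alb}(X,D) = \dim W_{\Alb}(X,D).
  \]
\end{cor}
\begin{proof}
  The adapted forms on $\what X$ are the sections of a coherent sheaf, so there
  is an admissible $f$ on $\what X$ whose space $V(f)$ contains all the others.
  By \ref{il:prim} we may assume that $f$ is primitive.  It is then universal by
  Lemma~\ref{lem:key}, and its target has dimension $\dim V(f)$.  By definition,
  $q^+_{\Alb}(X,D)$ is the supremum of these dimensions over all covers, and
  $q^+(X,D)$ is the supremum of the numbers $h^0\bigl(
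  \Omega^{[1]}_{(X,D,\gamma)} \bigr)$.
\end{proof}

\begin{obs}[Log models]\label{obs:model}
  A \emph{log model} of a compact $\cC$-pair $(X,D)$ is a resolution $X' \to X$
  together with a reduced snc divisor $D'$ that contains the exceptional set and
  the preimage of $\supp D$.  If $f$ is admissible, then $V(f) \subseteq
  W(X',D')$.  Indeed, these forms have at most logarithmic poles along every
  divisor, and the condition along divisors outside $D'$ is the same on $X'$ as
  on $X$.
\end{obs}

\section{The Albanese for a space of multivalued forms}

Throughout this section, $(X,D)$ is a compact $\cC$-pair.

\begin{defn}[Albanese spaces]
  An \emph{Albanese space} is a Galois-stable space of the form $V(f)$, where $f$
  is admissible.
\end{defn}

Finite sums of Albanese spaces are Albanese spaces.  If $f$ is admissible on a
Galois cover with group $G$, then the product $(f \circ g)_{g \in G}$ defines an
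Albanese space containing $V(f)$.  So $W_{\Alb}(X,D)$ is the directed union of
its Albanese spaces.

Let $s : (X^\circ,D^\circ) \to S^\circ$ be a quasi-algebraic $\cC$-morphism to a
$\cC$-semitoric pair.  By Observation~\ref{obs:lift} and Fact~\ref{fact:crit}, it
has an admissible lift $\what s$ on some Galois cover.  Since two lifts differ by
an element of $G_S$, the space $V(s) := V(\what s\,)$ is independent of the lift.
In particular, it is an Albanese space.

\begin{construction}[The pair attached to an Albanese space]\label{cons:BV}
  Let $V$ be an Albanese space.  Choose a Galois cover $\what X$ with group $G$
  and a primitive admissible morphism $f : \what X^\circ \to A^\circ$ with $V(f)
  = V$.  We have $V(f \circ g) = V$ for all $g \in G$.  Lemma~\ref{lem:key}
  therefore gives a unique affine action of $G$ on $A^\circ$ for which $f$ is
  equivariant.  By \ref{il:equiv}, we may assume that $G$ acts on $A$.  Set
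  $(B_V, \Delta_{B_V}) := (A,\Delta_A)/G$.  By Fact~\ref{fact:crit}, the morphism
  $f$ descends to a quasi-algebraic $\cC$-morphism
  \[
    a_V : (X^\circ,D^\circ) \to B_V^\circ, \qquad \text{with } V(a_V) = V \text{ and } \dim B_V = \dim V.
  \]
\end{construction}

\begin{prop}[Universal property of $a_V$]\label{prop:univ}
  Let $s : (X^\circ,D^\circ) \to S^\circ$ be a quasi-algebraic $\cC$-morphism to
  a $\cC$-semitoric pair, and let $V \supseteq V(s)$ be an Albanese space.  Then,
  $s = c \circ a_V$ for a unique quasi-algebraic $\cC$-morphism $c : B_V^\circ
  \to S^\circ$.  If the lifts of $s$ are generating, then $c$ is surjective.
\end{prop}
\begin{proof}
  We use the notation of Construction~\ref{cons:BV}.

  \subsubsection*{Step 1: Change of cover}
  Choose a Galois cover $\what X'$ of $X$, with group $G'$, that dominates $\what
  X$ and carries a lift $\what s$.  Let $N$ be the kernel of $G' \to G$.  By
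  Lemma~\ref{lem:gen}, the pull-back of $f$ to $\what X'$ factors into a
  primitive morphism $f' : \what X'^\circ \to A'^\circ$ and an isogeny $\psi :
  A'^\circ \to A^\circ$.  As above, $G'$ acts on $A'^\circ$.  The isogeny $\psi$
  is equivariant because $f'$ is generating, so $N$ acts by deck transformations
  of $\psi$.  Dividing $f'$ by $N$ gives a lift of $f$ to the \'etale cover
  $A'^\circ/N \to A^\circ$.  Since $f$ is primitive, this cover is trivial.  We
  obtain $B_V^\circ = A'^\circ/G'$.

  \subsubsection*{Step 2: Existence}
  Lemma~\ref{lem:key} gives an affine morphism $b : A'^\circ \to A_S^\circ$ with
  $\what s = b \circ f'$, which is surjective if $\what s$ is generating.  For $g
  \in G'$, the morphism $\what s \circ g$ is another lift of $s$, and hence
  equals $h \circ \what s$ for some $h \in G_S$.  Since $f'$ is generating, $b
  \circ g = h \circ b$.  So $b$ descends to a morphism $c : B_V^\circ \to
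  S^\circ$ with $s = c \circ a_V$.  It is quasi-algebraic because $b$ is.  The
  ramification indices of $A'^\circ \to B_V^\circ$ equal the multiplicities of
  the boundary, so every holomorphic one-form on $A'^\circ$ is adapted.  By
  Fact~\ref{fact:crit}, $c$ is a $\cC$-morphism.

  \subsubsection*{Step 3: Uniqueness}
  Let $c_1$ and $c_2$ be two such morphisms.  By Fact~\ref{fact:affine}, they
  lift to affine morphisms $b_1, b_2 : E^\circ \to A_S^\circ$, for one common
  isogeny $E^\circ \to A^\circ$.  On a higher cover, $f$ lifts to a generating
  morphism $f''$ with target $E^\circ$.  Both $b_1 \circ f''$ and $b_2 \circ f''$
  lift $s$, so they differ by some $h \in G_S$.  It follows that $b_1 = h \circ
  b_2$ and $c_1 = c_2$.
\end{proof}

Recall from \cite[Def.~10.1]{KR24b} that an \emph{Albanese} of $(X,D)$ is a
quasi-algebraic $\cC$-morphism to a $\cC$-semitoric pair through which every
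other one factors, by a unique quasi-algebraic $\cC$-morphism.

\begin{thm}[Existence criterion without K\"ahler assumption]\label{thm:criterion}
  A compact $\cC$-pair $(X,D)$ has an Albanese if and only if $q^+_{\Alb}(X,D) <
  \infty$.
\end{thm}
\begin{proof}
  If $V := W_{\Alb}(X,D)$ is finite-dimensional, then it is an Albanese space,
  and $a_V$ is an Albanese by Proposition~\ref{prop:univ}.  Conversely, let $s$
  be an Albanese and let $V$ be any Albanese space.  Write $a_V = c \circ s$.  By
  Fact~\ref{fact:affine} and Observation~\ref{obs:lift}, a lift of $a_V$ is
  obtained by lifting $\what s$ along an isogeny and composing with an affine
  morphism.  So $V \subseteq V(s)$.  It follows that $W_{\Alb}(X,D) = V(s)$ is
  finite-dimensional.
\end{proof}

\section{Rigidity}

If $Y$ is a projective variety over an algebraically closed field $k \subseteq
\bC$, say that a multivalued form is \emph{defined over $k$} if it lies in
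$\overline{k(Y)} \otimes \Omega^1_{k(Y)/k}$.

\begin{thm}[Rigidity of forms that come from semitori]\label{thm:rigid}
  Let $(Y,\Delta)$ be a projective snc log pair, defined over an algebraically
  closed field $k \subseteq \bC$.  Let $f$ be a rational map from a complex cover
  of $Y$ to a complex semi-Abelian variety, with $V(f) \subseteq W(Y,\Delta)$.
  Then, there is a rational map $f'$ from a cover of $Y$ to a semi-Abelian
  variety, all defined over $k$, such that $V(f') = V(f)$.  In particular, $V(f)$
  has a basis of forms defined over $k$.
\end{thm}

\begin{cor}[Countability]\label{cor:count}
  If $(X,D)$ is any compact $\cC$-pair, then the dimension of $W_{\Alb}(X,D)$ is
  at most countable.
\end{cor}

The analogue for $W(X,D)$ is false.  On a curve of genus at least two, the square
roots of quadratic differentials span a space of uncountable dimension.

\subsection{Proof of Theorem~\ref*{thm:rigid}}

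We put $f$ into a family over a $k$-variety and show that the space $V(f)$ does
not move.

\subsubsection*{Step 1: Spreading out}

We may assume that $f$ is generating, with target of dimension $q$.  Resolve the
cover and the map $f$.  The resulting data are defined over a finitely generated
$k$-subalgebra of $\bC$.  After localizing, we obtain a smooth $k$-variety $T$
and the following objects over $k$.
\begin{itemize}
  \item A smooth projective family $\mathcal Y \to T$ with connected fibres, and
  a relative snc divisor $\mathcal E$.  Write $\mathcal Y^\circ = \mathcal Y
  \setminus \mathcal E$.
  \item A morphism $g : \mathcal Y \to Y$, surjective and generically finite on
  every fibre, with $g^{-1}(\Delta) \subseteq \mathcal E$.
  \item An extension $\mathcal A \to T$ of an Abelian scheme by a split torus, a
  basis $\tau_1, \dots, \tau_q$ of relative invariant forms, and a $T$-morphism
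  $F : \mathcal Y^\circ \to \mathcal A$.
  \item Sections $\theta_j$ of $g^* \Omega^1_Y(\log \Delta)$ whose images in
  $\Omega^1_{\mathcal Y/T}(\log \mathcal E)$ are the relative forms $F^* \tau_j$.
\end{itemize}
The last item is where we use that $V(f) \subseteq W(Y,\Delta)$.  The map $f$ is
the fibre $F_{t_0}$ over a point $t_0 \in T(\bC)$.  Restrict to a small polydisk
$T_0$ around $t_0$, with coordinates $t^\nu$.  Over $T_0$, the families $\mathcal
Y^\circ$ and $\mathcal A$ are topologically trivial, and the forms $\omega_{j,t}
:= F_t^* \tau_j$ are a basis of $V(F_t)$.

\subsubsection*{Step 2: Differentiating the forms}

The section $\theta_j$ defines an \emph{absolute} logarithmic form $\Theta_j :=
dg(\theta_j)$ on $\mathcal Y$, which restricts to $\omega_{j,t}$ on the fibres.
These restrictions are closed.  Modulo two-forms from the base, we can therefore
write
\[
  d\Theta_j \equiv \textstyle\sum_\nu dt^\nu \wedge \eta_{j\nu},
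  \qquad \text{for unique sections } \eta_{j\nu} \text{ of } \Omega^1_{\mathcal Y/T}(\log \mathcal E).
\]
If $(c_t)$ is a locally constant family of one-cycles in the fibres $\mathcal
Y^\circ_t$, Stokes' theorem gives the usual formula for the Gauss--Manin
connection, \cite{KO68},
\[
  \frac{\partial}{\partial t^\nu} \int_{c_t} \omega_{j,t} = \int_{c_t} \eta_{j\nu,t}.
\]
If $c_t$ maps to zero in $H_1(\mathcal A_t, \bQ)$ for one $t$, then it does so
for all $t$, and the left side vanishes.  The class of the logarithmic form
$\eta_{j\nu,t}$ thus lies in the image of $F_t^* : H^1(\mathcal A_t, \bC) \to
H^1(\mathcal Y_t^\circ, \bC)$.

Logarithmic one-forms on a projective snc pair are closed and map isomorphically
onto the first step of the Hodge filtration of $H^1$.  Moreover, $F_t^*$ is
strict for the Hodge filtration.  See \cite[Thms.~2.3.5 and 3.2.5, Cors.~3.2.13
and 3.2.14]{Del71} for both statements.  We conclude that $\eta_{j\nu,t} \in
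V(F_t)$.

\subsubsection*{Step 3: The space of forms is constant}

Choose a point of $\mathcal Y^\circ_{t_0}$ where $g_{t_0}$ is \'etale.  After
shrinking $T_0$, the morphism $\mathcal Y \to Y \times T$ identifies a
neighbourhood of this point with $U \times T_0$, where $U \subset Y$ is a ball.
In this chart, $\Theta_j$ has no $dt^\nu$-components.  As forms on $U$, we
therefore have
\[
  \partial \omega_{j,t} / \partial t^\nu = \eta_{j\nu,t} \in V(F_t).
\]
Choose $q$ tangent vectors $\xi_i$ at points of $U$ such that the matrix
$\bigl(\omega_{j,t_0}(\xi_i)\bigr)$ is invertible.  For $t$ near $t_0$, let
$\omega'_{j,t}$ be the basis of $V(F_t)$ with $\omega'_{j,t}(\xi_i) =
\delta_{ij}$.  The derivatives $\partial \omega'_{j,t}/\partial t^\nu$ lie in
$V(F_t)$ and vanish on all $\xi_i$.  They are hence zero.  So the subspace
$V(F_t) \subset H^0(U, \Omega^1_U)$ does not depend on $t$.

\subsubsection*{Step 4: Conclusion}

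The set $T(k)$ is dense in $T(\bC)$ for the Euclidean topology.  Choose $t \in
T(k)$ near $t_0$ and set $f' := F_t$.  The chart of Step~3 embeds $\bC(\mathcal
Y_{t_0})$ and $\bC(\mathcal Y_t)$ into the field of meromorphic functions on $U$.
Extend the given embedding $\bC(\mathcal Y_{t_0}) \subset \overline{\bC(Y)}$ to
their compositum.  With this marking, $V(f') = V(f)$.  \qed

\subsection{Proof of Corollary~\ref*{cor:count}}

\subsubsection*{Step 1: Reduction to semi-Abelian targets}

Let $W' \subseteq W_{\Alb}(X,D)$ be the union of the spaces $V(f)$, where $f$ is
admissible and has semi-Abelian target.  This is a subspace.

Let $f : \what X^\circ \to A^\circ$ be any generating admissible morphism.  Let
$Z$ be the Zariski closure of its image and let $H$ be the identity component of
the stabilizer of $Z$.  Then $\dim H \le \dim X$, and $Z/H \subseteq A^\circ/H$
has finite stabilizer.  By \ref{il:gauss} and \ref{il:coset}, the
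compactification of $A^\circ/H$ is dominated by a Moishezon variety, so that
$A^\circ/H$ is semi-Abelian.  It follows that $V(f) \cap W'$ has codimension at
most $\dim X$ in $V(f)$.  The union of the $V(f)$ being directed, $W'$ has
codimension at most $\dim X$ in $W_{\Alb}(X,D)$.  It remains to consider $W'$.

\subsubsection*{Step 2: Algebraic reduction}

The field $\bC(X)$ of meromorphic functions is the function field of a projective
manifold $Y$, \cite[\S 3]{Uen75}.  Choose a log model $(X',D')$ on which the
algebraic reduction is a morphism $r : X' \to Y$.  There is a dense Zariski open
set $Y_0 \subseteq Y$ such that every $y \in Y_0$ is the image of a point $x \in
X' \setminus D'$ where $r$ is submersive.  Changing $Y$ outside $Y_0$, we may
assume that $\Delta := Y \setminus Y_0$ is an snc divisor.  We use $r$ only over
$Y_0$.

Let $f$ be admissible on a cover $\what X$, with semi-Abelian target.  The field
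$\bC(\what X)$ is finite over $\bC(X)$, and hence the function field of a cover
$\what Y \to Y$.  The morphism $f$ is given by meromorphic functions, so it comes
from a rational map $f_Y$ on $\what Y$.

We claim that every $\omega \in V(f_Y)$ is adapted for $(Y,\Delta)$.  This is
automatic along $\Delta$.  Given $y \in Y_0$, choose $x$ as above and rational
functions $y_l$ that are coordinates at $y$.  Write $\omega = \sum g_l \, dy_l$.
The $dy_l$ are part of a frame of $\Omega^1_{X'}$ at $x$.  By
Observation~\ref{obs:model}, the $g_l$ are thus holomorphic at all points over
$x$.  The coefficients of the characteristic polynomial of $g_l$ for the cover
$\what X \to X$ are then elements of $\bC(X) = \bC(Y)$ that are holomorphic at
$x$, and hence at $y$.  So $g_l$ is integral over $\sO_{Y,y}$, which proves the
claim.

\subsubsection*{Step 3: Conclusion}

The pair $(Y,\Delta)$ is defined over a countable algebraically closed field $k$.
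By Theorem~\ref{thm:rigid}, the space $W'$ lies in the span of the countable set
$\overline{k(Y)} \otimes \Omega^1_{k(Y)/k}$.  \qed

\section{Stability of the image}

Let $V_1 \subseteq V_2 \subseteq \cdots$ be Albanese spaces of a compact
$\cC$-pair $(X,D)$, and write $a_i : X^\circ \to B_i^\circ$ for the morphisms
$a_{V_i}$.  Proposition~\ref{prop:univ} gives surjective quasi-algebraic
$\cC$-morphisms $B_{i+1}^\circ \to B_i^\circ$ that commute with the $a_i$.

\begin{thm}[Stability of the image]\label{thm:stable}
  Let $Z_i \subseteq B_i^\circ$ be the Zariski closure of $a_i(X^\circ)$, with
  its reduced structure.  Then, $Z_{i+1} \to Z_i$ is biholomorphic for all $i \gg
  0$.
\end{thm}

The difficulty is that the $a_i$ need not be proper, so that the $Z_i$ might keep
changing outside the image of $X^\circ$.  We will find one model on which almost
all $a_i$ become proper morphisms.

\subsection{Residues of adapted forms}

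\begin{setting}\label{set:res}
  Let $(X,D)$ be a compact snc log pair, with components $D_j$.  Let $\gamma :
  \what X \to X$ be a cover and let $f : \what X \dashrightarrow A$ be a
  meromorphic map to a semitoric variety, with $V(f) \subseteq W(X,D)$.
\end{setting}

Call a prime divisor on a normal modification of $\what X$ \emph{polar} if $f$
maps it into $\Delta_A$.  By \ref{il:free}, this happens if and only if some form
in $V(f)$ has non-zero residue along the divisor.

Given $x \in X$, set $J(x) := \{ j : x \in D_j \}$.  Choose coordinates at $x$
with $D_j = \{x_j = 0\}$ for $j \in J(x)$.  Near a point over $x$, a form $\omega
\in V(f)$ reads
\begin{equation}\label{eq:local}
  \omega = \sum_{j \in J(x)} g_j \frac{dx_j}{x_j} + \sum_{l \notin J(x)} g_l \, dx_l,
\end{equation}
with holomorphic functions $g_\bullet$ on $\what X$.  The restrictions of the
$g_j$ glue to a holomorphic function $r_j(\omega)$ on the reduced compact space
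$\gamma^{-1}(D_j)$.  This function is locally constant.  Let $E$ be a prime
divisor on a normal modification of $\what X$, and let $\what x \in \what X$ and
$x \in X$ be the images of a general point of $E$.  Then \eqref{eq:local} gives
\begin{equation}\label{eq:res}
  \res_E \omega = \sum_{j \in J(x)} \ord_E(x_j) \cdot r_j(\omega)(\what x).
\end{equation}

\begin{lem}[Extension]\label{lem:ext}
  In Setting~\ref{set:res}, let $U \subseteq X$ be Zariski open.  If no component
  of $\gamma^{-1}(D)$ that meets $\gamma^{-1}(U)$ is polar, then $f$ restricts to
  a morphism $\gamma^{-1}(U) \to A^\circ$.
\end{lem}
\begin{proof}
  Apply \eqref{eq:res} to the components of $\gamma^{-1}(D_j)$ to see that all
  $r_j(\omega)$ vanish over $U$.  Given $\what x \in \gamma^{-1}(U)$, choose a
  resolution $\pi : \wtilde X \to \what X$ such that $\wtilde f := f \circ \pi$
  is a morphism and $\pi^{-1}(\what x)$ is a divisor.  The set $\wtilde
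  f^{-1}(\Delta_A)$ is a union of polar divisors.  By \eqref{eq:res}, it does not
  meet the preimage of $U$.

  Let $E$ be a component of $\pi^{-1}(\what x)$, with equation $u = 0$ at a
  general point.  In \eqref{eq:local}, the $g_j$ are divisible by $u$, and
  $dx_j/x_j$ is a constant multiple of $du/u$ plus a holomorphic form.  The $x_l$
  are constant on $E$.  So every $\omega \in V(f)$ restricts to zero on $E$, and
  $\wtilde f$ is constant on $E$.  Since $\pi^{-1}(\what x)$ is connected, the
  graph of $f$ has exactly one point over $\what x$.  As $\what x$ was arbitrary
  and $\what X$ is normal, $f$ is holomorphic on $\gamma^{-1}(U)$.
\end{proof}

\begin{cor}[Admissibility on snc pairs]\label{cor:snc}
  Let $(X,D)$ be a compact snc $\cC$-pair.  Every meromorphic map $f$ from a
  cover to a semitoric variety with $V(f) \subseteq W(X,D)$ is an admissible
  morphism.  In particular, $W_{\Alb}(X,D)$ depends only on the space $W(X,D)$ of
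  multivalued forms.
\end{cor}
\begin{proof}
  Adapted forms have no poles over $X^\circ$.  Apply Lemma~\ref{lem:ext} to $(X,
  \lceil D \rceil)$ and $U = X^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:stable}}

\subsubsection*{Step 1: Polar divisors stabilize}

Choose a log model $(X',D')$.  By Observation~\ref{obs:model}, the lift of $a_i$
to a Galois cover of $X'$ is in Setting~\ref{set:res}.  For $x \in X'$ and a
point $\what x$ over $x$, consider the vector space
\[
  K_i(x) := \Bigl\{ n \in \bQ^{J(x)} : \textstyle\sum_j n_j \cdot r_j(\omega)(\what x) = 0 \text{ for all } \omega \in V_i \Bigr\}.
\]
Since $V_i$ is Galois-stable, this depends neither on $\what x$ nor on the cover.
In particular, $K_{i+1}(x) \subseteq K_i(x)$.  The functions $r_j(\omega)$ are
locally constant and covers are open, so $K_i(x)$ is locally constant on each
stratum $\{ x : J(x) = J \}$.  The strata have finitely many connected
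components.  There is thus an index $i_0$ with $K_i(x) = K_{i_0}(x)$ for all $x$
and all $i \ge i_0$.

Let $E$ be a prime divisor on any smooth modification of $X'$, with general point
over $x$.  By \eqref{eq:res}, the meromorphic map $a_i$ sends $E$ into $B_i
\setminus B_i^\circ$ if and only if the vector $(\ord_E x_j)_{j \in J(x)}$ is not
in $K_i(x)$.  This condition is independent of $i \ge i_0$.

\subsubsection*{Step 2: A proper model}

Choose a log model $(X'',D'')$ that dominates $X'$ and on which $a_{i_0}$ becomes
a morphism $X'' \to B_{i_0}$.  Let $U \subseteq X''$ be the preimage of
$B_{i_0}^\circ$, so that $a_{i_0} : U \to B^\circ_{i_0}$ is proper.  Let $i \ge
i_0$.  By Step~1, no divisor that meets $U$ is sent into $B_i \setminus
B_i^\circ$.  Lemma~\ref{lem:ext}, applied to $(X'',D'')$, shows that $a_i$
defines a morphism $U \to B_i^\circ$.  It is proper because its composition with
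$B_i^\circ \to B_{i_0}^\circ$ is.  In particular, $a_i(U) = Z_i$, and the
morphisms $Z_{i+1} \to Z_i$ are proper and surjective.

\subsubsection*{Step 3: Fibres stabilize}

The sets $\{ (u,u') : a_i(u) = a_i(u') \}$ form a descending chain of Zariski
closed subsets of $U \times U$.  The chain is constant from some index $i_1 \ge
i_0$ on.  For $i \ge i_1$, the morphism $p_i : Z_i \to Z_{i_1}$ is then proper
and bijective, and hence a bimeromorphic homeomorphism.

\subsubsection*{Step 4: Structure sheaves stabilize}

Let $\overline Z \subseteq B_{i_1}$ be the closure of $Z_{i_1}$, and let $\wtilde
\sO$ be the normalization of its structure sheaf.  Let $\Gamma_i \subseteq B_i
\times B_{i_1}$ be the closure of the graph of $p_i$.  The projection $\Gamma_i
\to \overline Z$ is proper and bimeromorphic, so the push-forward of
$\sO_{\Gamma_i}$ is a coherent subsheaf $\mathscr A_i \subseteq \wtilde \sO$.
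Since $\overline Z$ is compact, the ascending chain of sums $\mathscr A_{i_1} +
\dots + \mathscr A_i$ is eventually constant.

Since $p_i$ is proper, the restriction of $\mathscr A_i$ to $Z_{i_1}$ is $(p_i)_*
\sO_{Z_i}$.  These restrictions increase with $i$, and are therefore eventually
constant.  So the homeomorphism $Z_{i+1} \to Z_i$ identifies the structure
sheaves for all $i \gg 0$.  \qed

\section{The Albanese tower and the weak Albanese}

\subsection{The Albanese tower}

\begin{defn}[Albanese tower]
  An \emph{Albanese tower} of a compact $\cC$-pair $(X,D)$ is a sequence of
  $\cC$-semitoric pairs $(B_i,\Delta_{B_i})$ together with quasi-algebraic
  $\cC$-morphisms $a_i : (X^\circ,D^\circ) \to B_i^\circ$ and surjective
  quasi-algebraic $\cC$-morphisms $B_{i+1}^\circ \to B_i^\circ$ that commute with
  the $a_i$, such that the following holds.  If $s : (X^\circ,D^\circ) \to
  S^\circ$ is a quasi-algebraic $\cC$-morphism to a $\cC$-semitoric pair and if
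  $i \gg 0$, then $s = c \circ a_i$ for a unique quasi-algebraic $\cC$-morphism
  $c$.
\end{defn}

As usual, the universal property determines the tower as a pro-object.

\begin{thm}[Existence of the Albanese tower]\label{thm:tower}
  Every compact $\cC$-pair $(X,D)$ has an Albanese tower with the following
  properties.
  \begin{enumerate}
    \item\label{il:t1} We have $\lim \dim B_i = q^+_{\Alb}(X,D)$.  If this number
    is finite, then the tower is constant and equal to the Albanese.
    \item\label{il:t2} The closures $Z_i$ of the sets $a_i(X^\circ)$ map
    biholomorphically onto one another for $i \gg 0$.
    \item\label{il:t3} If $(X,D)$ is projective, snc and defined over an
    algebraically closed field $k \subseteq \bC$, then the $B_i^\circ$, the $a_i$
    and the transition morphisms can be defined over $k$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:count}, the space $W_{\Alb}(X,D)$ is the union of an
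  ascending sequence of Albanese spaces $V_i$.  Take the sequence to be constant
  if $W_{\Alb}(X,D)$ is finite-dimensional, and set $a_i := a_{V_i}$.  Given $s$,
  the finite-dimensional space $V(s)$ lies in $V_i$ for $i \gg 0$.
  Proposition~\ref{prop:univ} gives the transition morphisms and the universal
  property.  Item~\ref{il:t1} follows from Corollary~\ref{cor:cover}, and
  \ref{il:t2} is Theorem~\ref{thm:stable}.

  In the setting of \ref{il:t3}, targets of generating morphisms are semi-Abelian
  by \ref{il:coset}.  Theorem~\ref{thm:rigid}, applied to $(X, \lceil D \rceil)$,
  and Corollary~\ref{cor:snc} show that $V_i = V(f_i)$ for an admissible $f_i$
  defined over $k$.  Galois closures of covers defined over $k$ are defined over
  $k$, and so are connected subgroups, finite \'etale covers and group morphisms
  of semi-Abelian varieties over $k$.  The affine morphisms that appear in
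  Construction~\ref{cons:BV} and Proposition~\ref{prop:univ} each send some
  $k$-point to a $k$-point, and are thus defined over $k$ as well.
\end{proof}

\subsection{The weak Albanese}

\begin{defn}[{Weak Albanese, \cite[Def.~11.1]{KR24b}}]\label{def:weak}
  A \emph{weak Albanese} of a compact $\cC$-pair $(X,D)$ is a morphism $w :
  X^\circ \to Z^\circ$ to a normal analytic variety such that every
  quasi-algebraic $\cC$-morphism $s$ to a $\cC$-semitoric pair factors as
  \[
    X^\circ \xrightarrow{\ w\ } Z^\circ \xrightarrow{\ \iota\ } B^\circ \xrightarrow{\ c\ } S^\circ,
  \]
  where $B^\circ$ is the open part of a $\cC$-semitoric pair, $\iota$ is a
  generically injective morphism, and $\iota \circ w$ and $c$ are quasi-algebraic
  $\cC$-morphisms.
\end{defn}

We call a weak Albanese \emph{minimal} if it has dense image and factors via
every weak Albanese with dense image.

\begin{thm}[Existence of the weak Albanese]\label{thm:weak}
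  Every compact $\cC$-pair $(X,D)$ has a minimal weak Albanese $w : X^\circ \to
  Z^\circ$, and the morphisms $\iota$ can be chosen finite.  It is unique up to
  unique isomorphism.  The group $\Aut(X,D)$ acts on $Z^\circ$, and $w$ is
  equivariant.
\end{thm}
\begin{proof}
  Use \ref{il:t2} to identify the varieties $Z_i$ for $i \gg 0$, and let
  $Z^\circ$ be their normalization.  Since $X^\circ$ is normal and has dense
  image in $Z_i$, the $a_i$ lift to one morphism $w : X^\circ \to Z^\circ$ with
  dense image.  Given $s$, choose $i \gg 0$ with $s = c \circ a_i$, and take for
  $\iota$ the finite, generically injective morphism $Z^\circ \to B_i^\circ$.  So
  $w$ is a weak Albanese.

  Let $w' : X^\circ \to Z'^\circ$ be any weak Albanese with dense image.  Its
  defining property, applied to $s = a_i$ with $i \gg 0$, gives a morphism
  $Z'^\circ \to B_i^\circ$ under $X^\circ$.  The image of this morphism is a
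  dense subset of $Z_i$, so it lifts to $Z^\circ$.  Thus $w$ is minimal.

  By density, there is at most one morphism under $X^\circ$ between two minimal
  weak Albaneses.  Uniqueness follows.  If $g \in \Aut(X,D)$, then $w \circ g$ is
  again a minimal weak Albanese.  It therefore equals $\rho(g) \circ w$ for a
  unique automorphism $\rho(g)$ of $Z^\circ$, and $\rho$ is the desired action.
\end{proof}

\begin{rem}[The formulation of Conjecture~\ref{conj:weak}]\label{rem:unique}
  Let $X$ be the blow-up of a two-dimensional compact torus $T$ in a point.  Then
  $W(X,0) = W(T,0) = \Inv(T)$, so $X \to T$ is the Albanese of $(X,0)$.  Both $X
  \to T$ and the identity of $X$ satisfy Definition~\ref{def:weak}.  Uniqueness
  thus fails without minimality.  Also, the group $\Aut(X)$ that appears in
  \cite[Conj.~11.2]{KR24b} has to be read as $\Aut(X,D)$, since it need not act
  on $X^\circ$.
\end{rem}

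\section{Comparing the augmented irregularities}

This section proves Theorems~\ref{thm:values} and \ref{thm:family}.  We first
show that it suffices to construct pairs, and then give a way of imposing a
linear condition on adapted forms.

\subsection{Removing the boundary}

\begin{lem}[Forms on complete intersections]\label{lem:lef}
  Let $Y$ be a smooth projective surface in a manifold $P$, whose normal bundle
  $\sN$ is a direct sum of ample line bundles.  For every cover $\gamma : \what Y
  \to Y$, the restriction map $H^0\bigl(\what Y, \gamma^* (\Omega^1_P|_Y)\bigr)
  \to H^0\bigl(\what Y, \gamma^* \Omega^1_Y\bigr)$ is bijective.
\end{lem}
\begin{proof}
  Pull back the conormal sequence.  The bundle $\gamma^* \sN^*$ has no sections.
  Its first cohomology vanishes by Mumford's theorem that $H^1(\sL^{-1}) = 0$ for
  ample line bundles $\sL$ on normal complex projective surfaces, \cite{Mum67}.
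\end{proof}

\begin{prop}[Removing the boundary]\label{prop:GS}
  Let $(X,D)$ be a two-dimensional projective snc $\cC$-pair with $\lfloor D
  \rfloor = 0$.  Then, there is a smooth projective surface $Y$ and a generically
  finite morphism $Y \to X$ such that $W(Y,0) = W(X,D)$ and $W_{\Alb}(Y,0) =
  W_{\Alb}(X,D)$.
\end{prop}
\begin{proof}
  Write $D = \sum_{j=1}^r (1-1/m_j) D_j$.  Let $\mathcal X$ be the smooth
  orbifold obtained by taking $m_j$-th roots of local equations of the $D_j$.
  Consider the line bundles $\sL_0 := \sO_{\mathcal X}$ and $\sL_j :=
  \sO_{\mathcal X}(D_j/m_j)$, and let $\pi : \mathcal P \to \mathcal X$ be the
  bundle of lines in $\bigoplus_{j=0}^r \sL_j^{\oplus 3}$.  Each line bundle
  $\sN_j := \pi^* \sL_j \otimes \sO_{\mathcal P}(1)$ has three tautological
  sections.  The Euler sequence presents $\Omega^1_{\mathcal P/\mathcal X}$ as a
  subbundle of $\bigoplus_j (\sN_j^*)^{\oplus 3}$.

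  A non-trivial element of an isotropy group of $\mathcal X$ acts trivially on
  $\sL_0$ and non-trivially on some $\sL_j$.  All its eigenspaces therefore have
  codimension at least three, and so does the locus $\Sigma \subset \mathcal P$
  of points with non-trivial isotropy.  The variety $P$ underlying $\mathcal P$
  is projective, because a power of $\sO_{\mathcal P}(1)$ descends to a line
  bundle that is ample over $X$.  Let $Y \subset P$ be a general complete
  intersection surface for a very ample line bundle.  It has the following
  properties.
  \begin{enumerate}
    \item\label{il:g1} The surface $Y$ is smooth, connected and disjoint from
    $\Sigma$.
    \item\label{il:g2} The morphism $Y \to X$ is generically finite, and every
    $\sN_j$ has two tautological sections that are linearly independent on $Y$.
  \end{enumerate}
  The first is Bertini's theorem.  The second holds because $Y$ passes through a
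  general point with a general tangent plane.

  Let $\gamma : \what Y \to Y$ be a cover.  By \ref{il:g2}, the bundles $\gamma^*
  \sN_j^*$ have no sections, and neither has $\gamma^* \Omega^1_{\mathcal
  P/\mathcal X}$.  Together with Lemma~\ref{lem:lef}, this shows that pull-back
  of forms gives isomorphisms
  \[
    H^0\bigl(\what Y, \gamma^* \pi^* \Omega^1_{\mathcal X}\bigr)
    \cong H^0\bigl(\what Y, \gamma^* \Omega^1_{\mathcal P}\bigr)
    \cong H^0\bigl(\what Y, \gamma^* \Omega^1_Y\bigr).
  \]
  The left side consists of the rational forms on $\what Y$ whose coefficients in
  the orbifold coordinates of $\mathcal X$ are locally bounded.  This can be
  tested on the Stein factorization $\what X$ of $\what Y \to X$, and there in
  codimension one.  So the left side is the space of adapted forms on $\what X$.
  Every cover of $X$ is dominated by such an $\what X$.  We obtain $W(Y,0) =
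  W(X,D)$, and Corollary~\ref{cor:snc} gives the second equality.
\end{proof}

\subsection{Imposing a linear condition}

\begin{construction}[Blowing up a point of the branch curve]\label{cons:blow}
  Let $\Gamma$ be a finite group of automorphisms of a smooth projective surface
  $M$.  Let $o \in M$ be a point whose stabilizer is generated by an involution
  that reads $(x,y) \mapsto (-x,y)$ in local coordinates.  At every point of the
  orbit $\Gamma o$, we refer to the $(-1)$-eigenspace of the stabilizer in the
  tangent space as the \emph{distinguished line}.

  The image of $o$ in $M/\Gamma$ is a smooth point with coordinates $(x^2,y)$.
  Blow it up, and call the exceptional curve $E$.  Resolve further, away from
  $E$, to obtain a smooth projective surface $X$ on which the exceptional curves
  and the strict transform of the branch curve form an snc divisor.  Let $M' \to
  X$ be the normalization of $X$ in $\bC(M)$.  Define an snc $\cC$-pair $(X,D)$
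  as follows.  The curve $E$ has multiplicity one.  The multiplicity of every
  other curve is the ramification index of $M' \to X$ over it.
\end{construction}

\begin{lem}[Adapted forms on the blow-up]\label{lem:blow}
  In Construction~\ref{cons:blow}, we have $W(X,D) \subseteq W(M,0)$.  Assume
  that $\omega \in W(M,0)$ lives on a cover $\what M \to M$ that is \'etale over
  $\Gamma o$.  Then, $\omega \in W(X,D)$ if and only if $\omega$ annihilates the
  distinguished line at every point of $\what M$ over $\Gamma o$.
\end{lem}
\begin{proof}
  A form is adapted for $(X,D)$ along a curve $H \ne E$ if and only if it is
  adapted for $(M',0)$ along the curves over $H$.  These curves include the
  strict transforms of all curves of $M$ under the birational morphism $M' \to
  M$.  Conversely, a form in $W(M,0)$ is a section of the pull-back of
  $\Omega^1_M$, and hence adapted along every curve of $M'$.  So $W(M,0)$ is
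  exactly the space of forms that are adapted for $(X,D)$ along all curves $H \ne
  E$.

  Near a general point of $E$, we have coordinates $t = x^2$ and $v = y/x^2$,
  with $E = \{t = 0\}$.  Near a point of $\what M$ over $\Gamma o$, the functions
  $x$ and $y$ are coordinates, and we can write
  \[
    \omega = g(x,y) \, dx + h(x,y) \, dy = \Bigl( \frac{g(x,vx^2)}{2x} + h v \Bigr) dt + h t \, dv,
  \]
  with $g$ and $h$ holomorphic.  The coefficients on the right are bounded if and
  only if $g(0,0) = 0$.
\end{proof}

\subsection{Pairs with finite augmented irregularity}

\begin{prop}[Finite values]\label{prop:finite}
  Given integers $0 \le \alpha \le \beta$ with $\beta \ge 1$, there is a pair
  $(X,D)$ as in Construction~\ref{cons:blow} with $q^+_{\Alb}(X,D) = \alpha$ and
  $q^+(X,D) = \beta$.
\end{prop}
\begin{proof}
  Let $A = A_1 \times A_2$ be an Abelian variety, where $\dim A_1 = \alpha$ and
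  $A_2$ is simple of dimension $\beta - \alpha + 1$.  Choose a non-zero vector $v
  \in T_0 A_2$, with annihilator $v^\perp \subset \Inv(A)$.

  Let $\sL$ be the pull-back of a sufficiently ample line bundle on $A/\pm 1$.
  Consider the anti-invariant sections of $\sL$ whose differential at $0$
  annihilates $v$.  Their only common zeros are the two-torsion points.  Their
  differentials span $v^\perp$ at $0$, and the full cotangent space at the other
  two-torsion points.  So $\beta - 1$ general sections of this kind cut out a
  smooth symmetric surface $S \subseteq A$ through $0$, with $v \in T_0 S$.

  Let $M$ be the blow-up of $S$ at $0$, let $\Gamma = \{\pm 1\}$, and let $o$ be
  the point of the exceptional curve that corresponds to $v$.  The distinguished
  line at $o$ maps isomorphically onto $\bC v$.  Lemma~\ref{lem:lef} gives
  $W(M,0) = W(S,0) = \Inv(A)$, and Lemma~\ref{lem:blow} then gives $W(X,D) =
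  v^\perp$.  This space has dimension $\beta$.

  Let $f$ be admissible for $(X,D)$, on a cover that dominates $M'$.  Since $V(f)
  \subseteq \Inv(A)$, Lemmas~\ref{lem:gen} and \ref{lem:key} show that $f$
  factors via an affine morphism defined on an isogenous cover of $A$.  The
  differential of this morphism annihilates $v$.  Since $A_2$ is the smallest
  Abelian subvariety tangent to $v$, it annihilates all of $T_0 A_2$.  So $V(f)
  \subseteq \Inv(A_1)$.  Conversely, the projection to $A_1$ is admissible by
  Corollary~\ref{cor:snc}.  Thus $W_{\Alb}(X,D) = \Inv(A_1)$ has dimension
  $\alpha$.
\end{proof}

\subsection{Pairs with infinite augmented irregularity}

\begin{setting}[Symmetric squares]\label{set:sym}
  Let $C$ be a smooth projective curve of genus $\alpha \ge 0$, and let $C' \to
  C$ be a double cover whose branch divisor $R$ consists of eight points.  Fix a
  countable algebraically closed field $k \subset \bC$ over which these data are
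  defined.  Set $M := C' \times C'$.  Let $\Gamma$ be generated by the two
  covering involutions and the exchange of factors, so that $M/\Gamma = \Sym^2
  C$.  Given $p \in C \setminus R$, choose a preimage $p' \in C'$ and let
  $(X_p,D_p)$ be the pair of Construction~\ref{cons:blow} for $o = (p',p')$.
\end{setting}

The orbit $\Gamma o$ consists of the four points over $(p,p)$.  If $z$ is a
coordinate at $p$, with pull-backs $z_1$ and $z_2$ from the two factors, then the
distinguished lines are spanned by $\partial/\partial z_1 - \partial/\partial
z_2$.

\begin{prop}[Irregularities of $(X_p,D_p)$]\label{prop:sym}
  In Setting~\ref{set:sym}, the following holds.
  \begin{enumerate}
    \item\label{il:s1} For every $p$, we have $q^+(X_p,D_p) = \infty$.
    \item\label{il:s2} If $p \notin C(k)$, then $q^+_{\Alb}(X_p,D_p) = \alpha$.
    \item\label{il:s3} If $p$ is a ramification point of a cover $C \to C_0$,
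    where $C_0$ has genus at least two, then $q^+_{\Alb}(X_p,D_p) = \infty$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Item~\ref{il:s1}.}  The divisor $2K_C + R - 2p$ has degree $4\alpha + 2$
  and is very ample.  Choose a sequence of sections $\sigma_i$ whose zero
  divisors are reduced, pairwise disjoint, and disjoint from $R$ and $p$.  Each
  $\sigma_i$ gives a holomorphic quadratic differential on $C'$ with double zeros
  over $p$.  Its square root is an adapted form on a double cover of $C'$.  This
  cover is \'etale over $p$, and the form vanishes there.  By
  Lemma~\ref{lem:blow}, we have $\pr_1^* \sqrt{\sigma_i} \in W(X_p,D_p)$.  These
  forms are linearly independent, because the monodromy around a zero of
  $\sigma_i$ changes the sign of $\sqrt{\sigma_i}$ and fixes the other roots.

  \emph{Item~\ref{il:s2}.}  Let $V_0$ be the space of forms $\pr_1^* \eta +
  \pr_2^* \eta$, where $\eta \in H^0(C,\Omega^1_C)$.  It has dimension $\alpha$
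  and comes from the morphism from $X_p$ to the Jacobian of $C$, so $V_0
  \subseteq W_{\Alb}(X_p,D_p)$.  We show equality.

  The surface $M$ is defined over $k$, and $W(X_p,D_p) \subseteq W(M,0)$.
  Theorem~\ref{thm:rigid}, applied to $(M,0)$, shows that $W_{\Alb}(X_p,D_p)$ is
  spanned by forms defined over $k$.  Let $\omega$ be one of them.  Choose a
  non-constant $z \in k(C)$ and write $\omega = \varphi_1 \, dz_1 + \varphi_2 \,
  dz_2$.  The summand $\varphi_i \, dz_i$ is a section of the pull-back of
  $\pr_i^* \Omega^1_{C'}$ to a cover of $M$.  The coefficients of its
  characteristic polynomial lie in the spaces
  \[
    H^0\bigl(M, \pr_i^* (\Omega^1_{C'})^{\otimes j}\bigr) = H^0\bigl(C', (\Omega^1_{C'})^{\otimes j}\bigr).
  \]
  So $\varphi_i \, dz_i$ comes from a holomorphic form on a cover $C_i \to C'$
  defined over $k$, and $\omega$ lives on $C_1 \times C_2$.

  Since $p \notin C(k)$, the covers $C_i \to C$ are \'etale over $p$, the
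  function $z$ is a coordinate at $p$, and no element of $k(C)^*$ has a zero or
  pole at $p$.  Lemma~\ref{lem:blow} gives
  \[
    \varphi_1(p_1) = \varphi_2(p_2), \qquad \text{for all } p_1 \in C_1 \text{ and } p_2 \in C_2 \text{ over } p.
  \]
  In particular, each $\varphi_i$ is constant on the fibre over $p$.  The
  discriminant of its minimal polynomial over $k(C)$ does not vanish at $p$, so
  this polynomial is linear and $\varphi_i \in k(C)$.  The function $\varphi_1 -
  \varphi_2 \in k(C)$ vanishes at $p$ and is thus zero.  The form $\eta :=
  \varphi_1 \, dz$ on $C$ is holomorphic, because its pull-back to $C_1$ is.  So
  $\omega \in V_0$.

  \emph{Item~\ref{il:s3}.}  Let $\what C_0 \to C_0$ be an \'etale cover, and let
  $\what C$ be a component of $C' \times_{C_0} \what C_0$.  Then $\what C \times
  C' \to M$ is \'etale.  Let $f$ be the composition of $\what C \times C' \to
  \what C \to \what C_0$ with the Abel--Jacobi map.  The forms in $V(f)$ vanish
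  at all points over $(p,p)$, because $C \to C_0$ ramifies at $p$.  By
  Lemma~\ref{lem:blow} and Corollary~\ref{cor:snc}, the map $f$ is admissible.
  The dimension of $V(f)$ is the genus of $\what C_0$, which is unbounded.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:values}}\label{sec:values}

For $\beta = 0$, take $Y = \bP^2$; the Euler sequence shows that $W(\bP^2,0) =
0$.  In all other cases, Proposition~\ref{prop:finite} or
Proposition~\ref{prop:sym} gives a two-dimensional projective snc pair with
$\lfloor D \rfloor = 0$ and the required invariants.  Apply
Proposition~\ref{prop:GS}.  \qed

\subsection{Proof of Theorem~\ref*{thm:family}}\label{sec:family}

In Setting~\ref{set:sym}, let $C$ be a cover of a curve of genus two that
ramifies at a point $p_0 \notin R$.  The resolution in
Construction~\ref{cons:blow} can be chosen independently of $p$, so the
$(X_p,D_p)$ form a smooth projective family of snc pairs over $C \setminus R$.
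The varieties $P$ in the proof of Proposition~\ref{prop:GS} then form a
projective family.  Choose a relatively very ample line bundle whose sections
over $p_0$ extend to nearby fibres.  Choose a general complete intersection
surface over $p_0$ and extend its equations.  Conditions~\ref{il:g1} and
\ref{il:g2} are open, so we obtain a smooth projective family $(Y_p)$ over a disk
around $p_0$, with $q^+_{\Alb}(Y_p,0) = q^+_{\Alb}(X_p,D_p)$.  By
Proposition~\ref{prop:sym}, this number is infinite for $p = p_0$ and finite
outside the countable set $C(k)$.  Theorem~\ref{thm:criterion} concludes the
proof.  \qed

\section{Problems and open questions}

\subsection{The locus where no Albanese exists}

In Setting~\ref{set:sym}, the set of points $p$ for which $(X_p,D_p)$ has no
Albanese is at most countable, and it can be non-empty.  We do not know whether
it can be infinite, or even dense.

\subsection{Equivariant towers}

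The group $\Aut(X,D)$ acts on the minimal weak Albanese, and on the Albanese
tower as a pro-object.  We have not shown that the tower can be chosen such that
the group acts on every single $B_i^\circ$.

\end{document}
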